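\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\asm}{\mathrm{ASM}}
\newcommand{\ice}{\mathrm{Ice}}
\newcommand{\gyr}{\mathcal{G}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{The Order of Gyration on Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Gyration} is a permutation of the $n\times n$ alternating sign matrices that rotates their link patterns with period $2n$. B.~Wieland introduced it in 2000 and left open the problem of its order, both on the square and on the torus. We show that in both settings the order is $\exp\exp\Theta(n^2)$. Indeed, every positive even integer up to $2^{cn^2}$ is the size of an orbit, for an absolute constant $c>0$. We also show that it is \PSPACE-complete to decide whether two alternating sign matrices lie in the same orbit. The proofs embed the toggle dynamics of a class of planar posets into gyration.
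\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
An \emph{alternating sign matrix} is a square matrix over $\{0,1,-1\}$ in which the nonzero entries of each row and column alternate in sign and sum to $1$. We write $\asm_n$ for the set of those of size $n\times n$. We identify $(a_{ij})\in\asm_n$ with its \emph{height function}
\[
h(i,j)=i+j-2\sum_{i'\le i,\ j'\le j}a_{i'j'}\qquad(0\le i,j\le n).
\]
The pairs $(i,j)$ are called \emph{sites}. The height functions are exactly the functions that differ by $\pm1$ at adjacent sites and equal $|i-j|$ on the boundary of the square.

To \emph{toggle} an interior site whose four neighbors have a common height $a$, replace its height $h$ by $2a-h$. Toggling any other site does nothing. \emph{Gyration} $\gyr$ toggles all sites with $i+j$ odd, and then all sites with $i+j$ even. For $n$ even, the same rule permutes the set $\ice_n$ of square ice states on the $n\times n$ torus. These are the functions $\Z^2\to\Z$, taken up to an additive constant, whose differences at adjacent sites are $\pm1$ and have period $n$ in both coordinates.

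Each element of $\asm_n$ determines a noncrossing perfect matching of $2n$ points on a circle, its \emph{link pattern}. B.~Wieland \cite{wieland} proved that $\gyr$ rotates the link pattern by one step. This fact underlies the proof of the Razumov--Stroganov conjecture by L.~Cantini--A.~Sportiello \cite{cantini.sportiello}. However, $\gyr^{2n}$ is not in general the identity. For $n=1,\dots,7$, the order of $\gyr$ is
\[
1,\quad 2,\quad 6,\quad 8,\quad 20,\quad 2520,\quad 3686760.
\]
Among the open problems in \cite[\S8]{wieland} are the order of $\gyr^{2n}$ and the order of gyration on the torus. The map $\rho\gyr^n$, where $\rho$ is the half-turn of the square, is mentioned there as a variant.

J.~Striker--N.~Williams \cite[\S8]{striker.williams} showed that $\gyr$ is conjugate to rowmotion on a certain poset, and noted that its order is divisible by $2n$. This is the only general lower bound we know of. K.~Dilks--O.~Pechenik--J.~Striker \cite{dps} treat gyration as an instance of \emph{resonance}, and exhibit an orbit of size $84$ in $\asm_6$. Our first result determines the growth of all the orders above.

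\begin{theorem}\label{thm:order}
Let $\Phi$ be one of $\gyr$, $\gyr^{2n}$, $\rho\gyr^n$ acting on $\asm_n$, or $\gyr$ acting on $\ice_n$. Then, as $n\to\infty$,
\[
\log\log\ord(\Phi)=\Theta(n^2).
\]
\end{theorem}

Up to the implied constant, no permutation of these sets has larger order. We do not determine that constant, nor an exact formula for the order. Theorem~\ref{thm:order} comes from a more precise statement about individual orbits.

\begin{theorem}\label{thm:sizes}
Let $n\ge180$. Every positive even integer $m\le2^{(n/130)^2}$ is the size of a gyration orbit in $\asm_n$, and also in $\ice_n$ if $n$ is even. For $n$ even, these are all the orbit sizes of $\asm_n$ in that range.
\end{theorem}

One might hope to classify the orbits by refining the link pattern. Our last result shows that no complete invariant is computable in polynomial time, unless $\mathsf{P}=\PSPACE$.

\begin{theorem}\label{thm:pspace}
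It is \PSPACE-complete to decide whether two given alternating sign matrices lie in the same gyration orbit. The same holds for square ice on the torus.
\end{theorem}

The proofs start from an orbit of size two in which the height function is nearly flat on a large region. Inside this region we build wires that carry moving tokens, while the surrounding sites keep the wires insulated. Section~\ref{sec:networks} describes the motion of the tokens abstractly, and Section~\ref{sec:embedding} realizes it inside gyration. In Section~\ref{sec:orbits}, we use trees to obtain Theorems~\ref{thm:order} and~\ref{thm:sizes}. In Section~\ref{sec:pspace}, we simulate reversible circuits to obtain Theorem~\ref{thm:pspace}.

\section{Networks and Toggles}\label{sec:networks}
A \emph{network} is a finite acyclic directed graph with positive edge lengths, in which every source and every sink has degree one. We call the sources and sinks \emph{walls}. \emph{Tokens} travel along the edges at unit speed, in either direction, under the following rules.
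\begin{itemize}
\item Suppose tokens reach a vertex $v$, not a wall, simultaneously along all of its incoming edges. Then $v$ \emph{fires}: these tokens are replaced by one token leaving $v$ along each outgoing edge.
\item The same happens with the words incoming and outgoing exchanged.
\item Any other token that reaches a vertex turns back.
\end{itemize}
We consider only states in which each directed path from wall to wall carries exactly one token. The rules preserve this condition. Subdividing an edge does not affect the motion, and rescaling all lengths only rescales time. The firing rule resembles the \textsc{and} vertex in the deterministic constraint logic of R.~Hearn--E.~Demaine \cite{hearn.demaine}.

These rules are a reformulation of toggles of order ideals, in the sense of P.~Cameron--D.~Fon-Der-Flaass \cite{cameron.fdf}. Suppose that all lengths are $1$, and that the vertices are labeled even or odd so that adjacent vertices have opposite parities. Let $P$ be the set of vertices other than walls, ordered so that edges point upward, and let $J(P)$ be its set of order ideals. Call $v\in P$ \emph{free} in $I\in J(P)$ if $I$ contains every in-neighbor of $v$ in $P$ and no out-neighbor of $v$. Let $\tau_t(I)$ be obtained from $I$ by changing the membership of every free element of parity $t$. Define a permutation $\mathcal{T}$ of $J(P)\times\Z/2$ by
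\[
\mathcal{T}(I,t)=(\tau_{t+1}(I),\,t+1).
\]
Toggling by parity on ranked posets was studied by J.~Striker \cite{striker}.

To the pair $(I,t)$ we attach a state of the network. Put a token on each edge $u\to v$ such that $u$ lies in $I$ or is a source, while $v\notin I$. Let each token be just leaving the endpoint of parity $t$.

\begin{lemma}\label{lem:tokens}
This identifies $J(P)\times\{t\}$ with the set of states in which all tokens are just leaving vertices of parity $t$. One unit of time acts as $\mathcal{T}$.
\end{lemma}
\begin{proof}
We recover $I$ as the set of elements of $P$ that precede a token on some directed path. After one unit of time, the tokens reach the vertices of parity $t+1$. Such a vertex $v\notin I$ is free exactly when all its incoming edges carry tokens, and adding $v$ to $I$ transfers the tokens to its outgoing edges. The case $v\in I$ is symmetric. Every other token stays on its edge, and so turns back.
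\end{proof}

Consider now a network that is a tree directed away from a single source, with all degrees equal to $1$ or $3$. For an edge $e$ of length $\ell(e)$, set
\[
T(e)=\begin{cases}
\ell(e),&\text{if $e$ ends at a wall,}\\
\ell(e)+\lcm\big(T(e'),T(e'')\big),&\text{if $e$ branches into $e'$ and $e''$.}
\end{cases}
\]
The next lemma is a form of the recursion for rowmotion on rooted trees (\emph{cf.}~\cite{dangwal}).

\begin{lemma}\label{lem:tree}
Suppose a token leaves the tail of $e$ at time $0$. Then a token first returns to the tail along $e$ at time $2T(e)$. In particular, if $e$ is the edge at the source, the motion has least period $2T(e)$.
\end{lemma}
\begin{proof}
We use induction, the case of an edge ending at a wall being clear. Otherwise the head $v$ of $e$ fires at time $\ell(e)$. Until $v$ fires again, tokens return to it along $e'$ at intervals of $2T(e')$, and along $e''$ at intervals of $2T(e'')$. They first arrive together after a further time $2\lcm(T(e'),T(e''))$. A single token then travels back along $e$.
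\end{proof}

\section{Networks inside Gyration}\label{sec:embedding}
Call the lines $x\in4\Z$ and $y\in4\Z$ \emph{streets}. A \emph{layout} is a network that is a subgraph of the square grid $\Z^2$, with all edges of length $1$, such that:
\begin{itemize}
\item[(L1)] Every edge lies on a street.
\item[(L2)] All degrees are at most $3$. Two edges with the same tail are both horizontal, and two edges with the same head are both vertical.
\item[(L3)] The vertices within $\ell^\infty$-distance $3$ of a wall all lie on one straight path ending at that wall.
\end{itemize}
Dilating a subgraph of $\Z^2$ by a factor of $4$ always gives (L1) and (L3). The \emph{width} of a layout is the side length of the smallest axis-parallel square containing it. The parity of $(x,y)$ is that of $x+y$, and we put $\kappa(x,y)=(-1)^{x+y}$. This section is devoted to the following proposition.

\begin{proposition}\label{prop:embedding}
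Let $P$ be the poset of a layout of width at most $w$, and let $n\ge4w+20$. There is an explicit injection $H\colon J(P)\times\Z/2\to\asm_n$ with $\gyr\circ H=H\circ\mathcal{T}$. For $n$ even, there is also such an injection into $\ice_n$.
\end{proposition}

Fix the layout. Until the end of the section, vertices, edges, faces and neighbors are those of the whole grid $\Z^2$. A \emph{link} is an edge of the layout with both endpoints in $P$.

\begin{lemma}\label{lem:local}
Any two neighbors that both lie in $P$ are joined by a link. If $z\notin P$ has more than one neighbor in $P$, then it has exactly two, say $v_2$ and $v_4$. Moreover, there is then a path of links $v_1\to v_2\to v_3\to v_4\to v_5$, straight at $v_2$ and $v_4$, such that $v_2,v_3,v_4,z$ are the corners of a face.
\end{lemma}
\begin{proof}
A point of $P\setminus4\Z^2$ has just two neighbors on streets, and the layout joins it to both. This gives the first claim.

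Let $z\notin P$ have two neighbors in $P$. At least one of them is outside $4\Z^2$. If $z$ were on a street, it would be joined to this neighbor and so be a wall, contrary to (L3). Hence $z$ is on no street. It then has exactly two neighbors on streets, and they are adjacent to a common point $v_3\in4\Z^2$. The layout joins each of them to $v_3$ and to the next point along its street. None of these points is a wall, by (L3). By (L2), one of the two perpendicular edges at $v_3$ is incoming and the other is outgoing, so the path is directed.
\end{proof}

Let $I\in J(P)$. For $v\in P$, put $\sigma_I(v)=-\kappa(v)$ if $v\in I$, and $\sigma_I(v)=\kappa(v)$ otherwise. We give each edge $e$ of the grid a sign $\sigma_I(e)$ as follows.
\begin{enumerate}
\item A link $u\to v$ has sign $-\kappa(u)$ if $u\in I$ and $v\notin I$, and sign $\kappa(u)$ otherwise.
\item An edge with exactly one endpoint $v$ in $P$ has sign $\sigma_I(v)$.
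\item An edge with no endpoint in $P$ that is opposite a link $u\to v$ in some face is a \emph{guard} of that link. It has sign $\kappa(u)$.
\item Every other edge is \emph{plain}. It has sign $+1$ if horizontal and $-1$ if vertical.
\end{enumerate}
By (L1), no edge guards two links. For a link $e=(u\to v)$, the three possibilities for $I\cap\{u,v\}$ give
\begin{equation}\label{eq:link}
\sigma_I(e)=\sigma_I(u)\iff v\notin I,
\qquad
\sigma_I(e)=\sigma_I(v)\iff u\in I.
\end{equation}
Changing the membership of a free element $v$ reverses $\sigma_I(v)$ and the signs of the four edges at $v$, and changes no other sign.

Call a vertex or face \emph{uniform} if its four edges have the same sign.

\begin{lemma}\label{lem:uniform}
No face is uniform. A vertex is uniform if and only if it lies in $P$ and is free in $I$.
\end{lemma}
\begin{proof}
We repeatedly use that two perpendicular plain edges have opposite signs.

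\begin{case}A vertex $v\in P$.\end{case}
By (L2) and Lemma~\ref{lem:local}, some edge at $v$ has exactly one endpoint in $P$. So $v$ is uniform exactly when all its links have sign $\sigma_I(v)$. By \eqref{eq:link}, this says that $v$ is free.

\begin{case}A vertex $z\notin P$.\end{case}
Each endpoint of a guard has a neighbor in $P$, in a direction perpendicular to the guard. Hence if $z$ has no neighbor in $P$, all its edges are plain.

Suppose $z$ has exactly one neighbor $v\in P$. The edge at $z$ pointing away from $v$ is plain. We are done unless both edges perpendicular to it are guards, necessarily of two collinear links at $v$. If one of these links enters $v$ and the other leaves it, the guards have opposite signs. Otherwise $v$ has degree $3$ in the layout, so $v\in4\Z^2$ and $\kappa(v)=1$. By (L2), the guards are then either horizontal with sign $+1$ or vertical with sign $-1$. In both cases they differ in sign from the plain edge.

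If $z$ has two neighbors in $P$, use the notation of Lemma~\ref{lem:local}. The other two edges at $z$ guard $v_1\to v_2$ and $v_4\to v_5$. Their signs $\kappa(v_1)$ and $\kappa(v_4)$ are opposite.

\begin{case}A face.\end{case}
The corner with both coordinates odd is not in $P$. By Lemma~\ref{lem:local}, the corners that are in $P$ are consecutive.

Suppose there are none. Guards lie on lines with an odd coordinate. So the two sides of the face on lines with an even coordinate are plain, and they are perpendicular.

Suppose there is just one, $v$. If a side not containing $v$ were a guard, its endpoint adjacent to $v$ would have two opposite neighbors in $P$, contrary to Lemma~\ref{lem:local}. So both such sides are plain.

Suppose there are two, joined by the link $u\to v$. By \eqref{eq:link}, the three sides meeting $P$ agree only if $u\in I$ and $v\notin I$. Their sign is then $-\kappa(u)$, whereas the fourth side is a guard of sign $\kappa(u)$.

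Finally, suppose there are three. By (L2), they form a path $u\to v\to u'$. By \eqref{eq:link}, the two sides at $u$ agree only if $v\notin I$, and the two sides at $u'$ agree only if $v\in I$.
\end{proof}

We now pass to height functions on the plane. Take as sites the points of $(\frac12\Z)^2$, that is, the vertices, the edge midpoints and the face centers. We call the vertices and face centers \emph{nodes}. A node is adjacent to its four edges. An edge is adjacent to its two endpoints and its two faces. Define $g_{I,t}$ by
\[
g_{I,t}(e)=(-1)^t\sigma_I(e),\qquad g_{I,t}(v)=2(-1)^t\sigma_I(v),
\]
for every edge $e$ and every free $v\in P$ of parity $t$, and by $g_{I,t}=0$ at all other nodes. The edges at a free element $v$ have sign $\sigma_I(v)$, so adjacent values differ by $\pm1$.

\begin{lemma}\label{lem:plane}
Toggling all nodes and then all edges takes $g_{I,t}$ to $g_{\mathcal{T}(I,t)}$.
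\end{lemma}
\begin{proof}
Let $I'=\tau_{t+1}(I)$. Let $F$ be the set of elements of parity $t+1$ that are free in $I$, or equivalently in $I'$. By Lemma~\ref{lem:uniform}, the nodes that change are exactly the free elements of $P$. Those of parity $t$ return to height $0$. Each $v\in F$ moves to height $2(-1)^t\sigma_I(v)=2(-1)^{t+1}\sigma_{I'}(v)$.

Now an edge with no endpoint in $F$ is surrounded by zeros, so its height is negated. An edge with an endpoint in $F$ is adjacent both to that endpoint and to a face of height $0$, so it is unchanged. An edge has at most one endpoint in $F$, so the edges of the second kind are exactly those with $\sigma_{I'}(e)=-\sigma_I(e)$. In both cases the new height is $(-1)^{t+1}\sigma_{I'}(e)$.
\end{proof}

The \emph{background} is the function obtained when $P$ is empty, so that all edges are plain. The function $g_{I,t}$ agrees with the background except within $\ell^\infty$-distance $1$ of $P$. It remains to fit the background to the boundary conditions.

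\begin{proof}[Proof of Proposition~\ref{prop:embedding}]
Rescale the sites to $\Z^2$. Translate so that the nodes are the sites with $i+j$ odd, and so that $g_{I,t}$ differs from the background only within $\ell^\infty$-distance $w+3$ of $(n/2,n/2)$.

The background has period $2$ in each coordinate. So for the torus, we repeat this central region with period $n$ and apply Lemma~\ref{lem:plane}.

For the square, let $c$ be the largest odd integer with $c\le n/2$, so $c\ge2w+9$. Put
\[
\lo(i,j)=|i-j|,\qquad\hi(i,j)=n-|i+j-n|,
\]
and define
\[
H(I,t)=\max\big(\lo,\ \min(c+g_{I,t},\ \hi)\big).
\]
Each of $\lo$, $\hi$ and $c+g_{I,t}$ changes by $\pm1$ between adjacent sites and is congruent to $i+j$ modulo $2$. Hence the same is true of $H(I,t)$. Since $\lo=\hi$ on the boundary, $H(I,t)\in\asm_n$.

Call a site \emph{inner} if $\lo<c<\hi$, a \emph{rim} site if $\lo=c$ or $\hi=c$, and \emph{outer} otherwise. Wherever $g_{I,t}$ differs from the background, we have $\lo\le2w+6\le c-2$ and $\hi\ge n-2w-6\ge c+2$. Therefore $H(I,t)$ equals $c+g_{I,t}$ at inner sites, and equals $c+g_{I,t}=c$ at rim sites. It equals $\hi$ where $\hi\le c$, and $\lo$ where $\lo\ge c$. The same description holds halfway through the step of Lemma~\ref{lem:plane}.

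An inner site is interior, and its neighbors are inner or rim sites. So it toggles just as it does in the plane. An interior outer site has neighbors of two different heights, so it never changes. An interior rim site has an inner neighbor in its row and an inner neighbor in its column. For example, if $i+j=c$, then $|i-j|\le c-2$ and these are $(i+1,j)$ and $(i,j+1)$; the other three sides of the rim are checked in the same way. The background takes opposite values at these two neighbors, so the rim site never changes either. Lemma~\ref{lem:plane} now gives $\gyr\circ H=H\circ\mathcal{T}$.

In both settings, the height of a plain edge near the layout, relative to an adjacent face, determines $t$. The edges with exactly one endpoint in $P$ then determine $I$. Thus $H$ is injective.
\end{proof}

\begin{example}
The background alone makes sense for small $n$. For $n=6$ and $c=3$, it gives the height function
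\[
\begin{array}{ccccccc}
0&1&2&3&4&5&6\\
1&2&3&\mathbf4&3&4&5\\
2&3&\mathbf2&3&\mathbf2&3&4\\
3&\mathbf4&3&\mathbf4&3&\mathbf4&3\\
4&3&\mathbf2&3&\mathbf2&3&2\\
5&4&3&\mathbf4&3&2&1\\
6&5&4&3&2&1&0
\end{array}
\]
Gyration exchanges $2$ and $4$ in the bold positions and fixes everything else. An alternating pattern blocks its neighbors in a similar way in the order-two orbits of a different action, superpromotion, studied by C.~Gibson--J.~Striker \cite{gibson.striker}.
\end{example}

\section{Orbit Sizes}\label{sec:orbits}
We next construct a tree of any prescribed period, using an area that is logarithmic in the period.

\begin{lemma}\label{lem:counter}
Let $K\ge2$ and $1\le M\le2^{K^2}$ be integers. There is a layout of width at most $20K$ on which $\mathcal{T}$ has an orbit of size $2M$.
\end{lemma}
\begin{proof}
For $M\le27$, take a straight path of length $M$. Otherwise write $M=r+8T_1$ with $4\le r\le19$ and $T_1$ odd and positive.

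List the points $(5a,3b)$ with $0\le a,b<K$ as $q_1,\dots,q_{K^2}$, going up the first column, down the second, and so on. For $d\in\{1,2\}$, we define a lattice path from $q_i$ to $q_{i+1}$ by its sequence of unit steps. Let $E$ and $W$ be the steps east and west. Let $V$ be the vertical step in the direction in which the column of $q_i$ is traversed, and let $\overline V$ be its reverse. The path is
\[
E^dV^2W^dV\quad\text{within a column},\qquad EV^dE^4\overline V^{\,d}\quad\text{between columns}.
\]
The two choices of $d$ give lengths $a_i$ and $a_i+2$, where $a_i\in\{5,7\}$. For any choices, these paths and the paths $W^2$ starting at the $q_i$ meet only at common endpoints.

Starting with $i=1$, suppose we have reached $q_i$ and defined a positive odd number $T_i$. Attach the path $W^2$ at $q_i$, ending at a wall. If $T_i\le a_i$, also attach the first $T_i$ steps of the shorter path toward $q_{i+1}$, ending at a wall, and stop. Otherwise attach the path to $q_{i+1}$ whose length $\ell_i$ satisfies $T_i-\ell_i\equiv2\pmod4$. Then $T_{i+1}=(T_i-\ell_i)/2$ is positive and odd, and
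\begin{equation}\label{eq:recursion}
T_i=\ell_i+\lcm(T_{i+1},2).
\end{equation}
Since $T_1<2^{K^2-3}$ and $T_{i+1}<T_i/2$, we stop before reaching $q_{K^2}$.

Dilate this tree by $4$. Attach a straight path $e$ of length $r$ that enters $q_1$ from below, and direct everything away from the bottom of $e$. Each branch vertex is entered vertically and left horizontally, so we have a layout. Its width is at most $20K$. By \eqref{eq:recursion}, $T(e)=r+\lcm(4T_1,8)=M$. Now apply Lemmas~\ref{lem:tokens} and~\ref{lem:tree}.
\end{proof}

\begin{example}
For $M=172$, we have $r=4$ and $(T_1,T_2,T_3)=(21,7,1)$. Before dilation, the tree has three branch vertices, followed along its spine by paths of lengths $7$, $5$ and $1$. It gives a gyration orbit of size $344$.
\end{example}

\begin{lemma}\label{lem:odd}
If $\asm_n$ has a gyration orbit of odd size $m$, then $m\equiv n\pmod{2n}$. In particular, $n$ is odd.
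\end{lemma}
\begin{proof}
By Wieland's theorem, some link pattern is fixed by rotation through $m$ steps. Draw it with straight chords between $2n$ equally spaced points. Color its regions with two colors, alternating along the circle. Since $m$ is odd, the rotation exchanges the colors, and so fixes no region. Hence the center lies on a chord. The rotation preserves this chord, so it is a half-turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Let $K=\lfloor(n-20)/80\rfloor$. Then $K\ge2$ and $80K+20\le n<80K+100\le130K$. Apply Lemma~\ref{lem:counter} with $M=m/2$, and then Proposition~\ref{prop:embedding} with $w=20K$. The last assertion follows from Lemma~\ref{lem:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
A height function is determined by at most $2n^2$ signs. So $\ord(\Phi)\le(4^{n^2})!$, which gives the upper bound.

Let $M=\lfloor2^{(n/130)^2-1}\rfloor$. By Theorem~\ref{thm:sizes}, the order of $\gyr$ on either set is divisible by $\lcm(1,\dots,M)$. This number is at least $2^M$ for $M\ge7$ \cite{nair}, which gives the lower bound for $\gyr$. Next, $\ord(\gyr^{2n})\ge\ord(\gyr)/2n$. Finally, $\rho$ preserves the parity of sites and so commutes with $\gyr$. Hence $(\rho\gyr^n)^2=\gyr^{2n}$, and $\ord(\rho\gyr^n)\ge\ord(\gyr^{2n})$.
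\end{proof}

\begin{remark}
For $n$ odd, we do not know which odd multiples of $n$ are orbit sizes. Our matrices are also very special, and the argument gives no information about the orbit of a uniformly random alternating sign matrix.
\end{remark}

\section{Proof of Theorem \ref{thm:pspace}}\label{sec:pspace}
Both problems lie in \PSPACE, since one can traverse an orbit while storing only its initial and current elements. For hardness, we store bits in the phases of tokens that run back and forth along paths.

A \emph{gate} has one \emph{target} bit and at most two other bits as \emph{controls}. It negates the target if all the controls equal $1$. A \emph{circuit} is a sequence of gates, regarded as a permutation of bit strings. The following lemma is standard. It combines the Euler tour argument of K.-J.~Lange--P.~McKenzie--A.~Tapp \cite{lmt} with the reversible simulation of C.~Bennett \cite{bennett} and T.~Toffoli \cite{toffoli}.

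\begin{lemma}\label{lem:circuit}
Given a circuit $C$ and bit strings $b,b'$, it is \PSPACE-hard to decide whether $b'$ lies in the $C$-orbit of $b$.
\end{lemma}
\begin{proof}
Take a deterministic polynomial-space machine with a unique accepting configuration, at which it halts. Joining each configuration to its successor gives a graph of bounded degree. We may assume that the initial and accepting configurations are not isolated. Order the half-edges at each vertex cyclically. Let $\pi$ be the permutation of half-edges that crosses an edge and then advances in the cyclic order. The component of the accepting configuration is a tree, so its half-edges form a single $\pi$-orbit. Thus the machine accepts exactly when a half-edge at the initial configuration lies in this orbit.

Extend $\pi$ by the identity to strings that encode no half-edge. Both $\pi$ and $\pi^{-1}$ are computable in polynomial time. For any such permutation, one can construct in polynomial time a circuit taking $(x,0,\dots,0)$ to $(\pi(x),0,\dots,0)$ \cite{bennett,toffoli}.
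\end{proof}

The \emph{diagram} of a circuit has a vertex for each bit and each gate. It has an arc from each control to its gate, and an arc from each gate to its target.

\begin{lemma}\label{lem:normal}
In Lemma~\ref{lem:circuit}, we may assume the following.
\begin{itemize}
\item[(a)] Every bit is the target of some gate.
\item[(b)] The diagram is drawn in the plane without crossings, with the arcs entering each bit consecutive around it.
\item[(c)] Each bit is labeled \emph{slow} or \emph{fast}. The controls of a gate have the label opposite to that of its target, and each fast bit controls exactly one gate.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), negate every bit twice.

We can \emph{relay} a control $u$ of a gate $\gamma$ through auxiliary bits $u_1,\dots,u_k$ of value $0$. To do so, precede $\gamma$ by gates adding $u$ to $u_1$, then $u_1$ to $u_2$, and so on, modulo $2$. Use $u_k$ in place of $u$ as the control of $\gamma$, and follow $\gamma$ by the same additions in reverse order. The auxiliary bits return to $0$, and the effect on the other bits is unchanged. In the diagram, consecutive bits of the relay are joined by two parallel paths of length two.

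Now place the vertices around a circle, each bit being followed by the gates that target it. Draw the arcs to targets outside the circle, without crossings. Draw the arcs from controls as chords in general position. Put an auxiliary bit at each crossing, and relay each control through the bits on its chord. Two chords ending at the same gate do not cross, so the relays do not interfere. At a crossing, the two incoming directions are adjacent. This gives (b).

Label all the present bits slow, and relay each control of each present gate through a new fast bit of its own. This gives (c) and preserves (a) and (b).
\end{proof}

Let $C$ be such a circuit, with gates $\gamma_1,\dots,\gamma_R$, and put $s=48R$. The \emph{size} of a bit is $4$ if it is fast and $s$ if it is slow. We build a network $N$ from the following pieces. The \emph{level} of a point on one of the paths below is its distance from the source of that path.
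\begin{itemize}
\item For each bit $u$ of size $p$, take a path of length $p-1$ from a source to a vertex $x_u$.
\item For each gate $\gamma_j$, whose target $u$ has size $p$, take a vertex $y_j$, an edge $x_u\to y_j$ of length $1$, and an edge of length $p/2$ from $y_j$ to a sink. We regard $y_j$ as being at level $p$ of $u$.
\item For each control of $\gamma_j$, mark a new vertex on the path of that control, called a \emph{tap}, and add an edge of length $1$ from it to $y_j$. The tap of a fast bit is at level $1$. The taps of a slow bit are at distinct odd levels between $11$ and $s-11$.
\item For each gate $\gamma_j$, whose target has size $p$, take a path of length $3sR$ from a source to a sink, called its \emph{clock}. Give it a tap at level $3sR-p-1$, again with an edge of length $1$ to $y_j$.
\end{itemize}
At integer times, all tokens will be at levels of the same parity as the time. Thus tokens reach the $y_j$ at even times, and reach the taps and the $x_u$ at odd times.

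As long as no $y_j$ fires, the token of a bit $u$ of size $p$ runs between levels $0$ and $p$ with period $2p$. As it passes a tap going up, it leaves a token bouncing on the edge of that tap, and it collects this token on the way down. At $x_u$, it splits into copies that turn back at level $p$ and reunite. We say that $u$ \emph{has value} $0$ or $1$ according as this motion puts its token at level $0$ or level $p$ at the multiples of $2s$. A clock runs in the same way, with period $6sR$.

Put $t_j=6sj-4s$. Set the clock of $\gamma_j$ to reach its sink at time $t_j+p$, where $p$ is the size of the target. Its tap then presents a token to $y_j$ exactly at the even times in $[t_j,t_j+2p]$, modulo $6sR$. Let $X(b)$ be the state at time $0$ in which the clocks are set in this way and the bits have the values $b$.

\begin{lemma}\label{lem:simulation}
In time $6sR$, the state $X(b)$ evolves to $X(C(b))$. The tokens on the clock paths are never disturbed.
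\end{lemma}
\begin{proof}
Assume inductively that the first $j-1$ gates have been performed by time $6s(j-1)$. Because of the clocks, no $y_i$ with $i\ne j$ can fire between then and time $6sj$. Let the target $u$ of $\gamma_j$ have size $p$. Within $[t_j,t_j+2p]$, the undisturbed token of $u$ reaches $y_j$ at times $t_j$ and $t_j+2p$ if $u$ has value $1$, and at time $t_j+p$ if $u$ has value $0$.

At each of these three times, the tap of an undisturbed control presents a token to $y_j$ exactly when that control has value $1$. For a fast control, this holds because $p=s$ and the times are multiples of $8$. For a slow control, it holds because $p=4$, so that its token is within distance $8$ of level $0$ or level $s$. Hence if some control has value $0$, then $y_j$ does not fire and nothing changes.

Suppose all controls have value $1$. Then $y_j$ fires at a time $t\in\{t_j,t_j+p\}$. Its token visits the sink and returns, so that $y_j$ releases tokens on all its incoming edges at time $t+p$. Meanwhile the other tokens of $u$ bounce on their edges of length $1$. Thus $u$ is delayed by $p$, which is half its period, and its value is negated. Its token next reaches $y_j$ at time $t+3p>t_j+2p$, too late to cause another firing.

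It remains to see that nothing else is affected. The token of the clock, or of a slow control, does not come down to the tap in question before time $t+p+1$. By then the released token is there to meet it. The token of a fast control is at level $4$ at time $t$, and it then runs between levels $1$ and $4$ with period $6$. As $p=s$ is divisible by both $6$ and $8$, it is at level $4$ at time $t+p$, just as if it had not been disturbed.
\end{proof}

The clocks return to their initial states only at multiples of $6sR$. So $X(b)$ evolves to $X(b')$ if and only if $b'$ lies in the $C$-orbit of $b$. The last two lemmas turn $N$ into a layout.

\begin{lemma}\label{lem:degree}
The edges entering the vertices $y_j$ can be replaced by binary trees so that the network is planar, all degrees are at most $3$, and the motion from $X(b)$ on the remaining edges is unchanged. The new lengths have a common denominator that is $O(R)$.
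\end{lemma}
\begin{proof}
Replace the edges leaving $x_u$ by a binary tree of logarithmic depth, which has a single edge at its root $x_u$ and has the same vertices $y_j$ as leaves. Likewise replace the edges from taps to $y_j$ by a binary tree directed toward its root $y_j$, with the taps as leaves. In each tree, choose lengths so that all leaves are at distance $1$ from the root, and the $k$th branch vertex on any path from the root is at distance $2^{-k}$ from the leaves beyond it.

By Lemma~\ref{lem:normal}(b), each bit of the diagram can be expanded into its path and its tree without crossings. The clock and the sink belonging to $y_j$ are attached only there, so they can be placed to make the tap edges consecutive around $y_j$. Hence the trees can be chosen so that the network is planar.

Suppose tokens enter one of the trees simultaneously from a set $S$ of leaves. If $S$ contains every leaf, they merge into a single token that reaches the root after time $1$. Conversely, a token entering from the root reaches every leaf after time $1$. If $S$ omits a leaf, the tokens merge within each maximal subtree whose leaves all lie in $S$, and turn back at the next branch vertex. They return to their leaves after time $2^{1-k}$ for some $k\ge1$. If they keep turning back there, then after time $2$ they are all at the leaves in $S$ again.

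So the only difference from the original edges is that tokens may make extra visits to the leaves. These visits cause no firing, as we see by induction on time. A leaf $y_j$ can absorb a token only together with one from the tree of which it is the root, and those arrive only at even times. A tap can absorb a token only together with one coming down its own path, and those arrive only at odd times. These are the times of the original visits.
\end{proof}

\begin{lemma}\label{lem:drawing}
Suppose we are given a planar network with degrees at most $3$ and with integer lengths written in unary. In polynomial time, one can construct a layout that is a subdivision of a rescaling of it. The points at integer distances along the original edges become points of $4\Z^2$.
\end{lemma}
\begin{proof}
A planar graph with degrees at most $4$ can be drawn in polynomial time on a grid of polynomial size, with the edges as internally disjoint lattice paths \cite{valiant}. Refine the grid by a constant factor, and reroute the three paths near each branch vertex so that (L2) holds. This is possible because the ends of the paths may be turned about the vertex in any way that preserves their cyclic order, and there are only finitely many local configurations.

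Let $B$ bound both the drawn lengths and the prescribed lengths $\ell(e)$. Dilate by $D=16B^2$. For each edge, choose one of its former unit segments, and reserve a square of side $D/4$ resting on the middle of that segment. These squares are disjoint and meet no other part of the drawing. In its square, the path has room for $D/8$ rectangular detours of width $1$ and depth up to $D/4$. So its length can be increased by any even number up to $D^2/16=DB^2$. Its present length is even and at most $DB$, so we can make the length exactly $DB\,\ell(e)$. Finally, dilate by $4$.
\end{proof}

Apply Lemma~\ref{lem:degree} to $N$, clear denominators, and apply Lemma~\ref{lem:drawing}. In the resulting layout, the tokens of $X(b)$ and $X(b')$ are leaving even vertices. By Lemma~\ref{lem:tokens}, these states correspond to pairs $(I,0)$ and $(I',0)$. The layout has polynomial width, so $H(I,0)$ and $H(I',0)$ can be written down in polynomial time, on the square or on the torus. By Proposition~\ref{prop:embedding} and Lemma~\ref{lem:simulation}, they lie in the same gyration orbit exactly when $b'$ lies in the $C$-orbit of $b$. Theorem~\ref{thm:pspace} now follows from Lemmas~\ref{lem:circuit} and~\ref{lem:normal}. \qed

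\end{document}
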